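# Hilbert's seventeenth problem for enveloping algebras and for the first Weyl algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schmüdgen asked whether Artin's solution of Hilbert's seventeenth problem extends to noncommutative \*-algebras such as enveloping algebras and Weyl algebras. For enveloping algebras the answer is no: it fails for every real simple Lie algebra of dimension greater than three. For the first Weyl algebra the answer is yes, without any strictness or ellipticity assumption. We also determine all real semisimple Lie algebras for which the real Nullstellensatz holds.

## 1. Introduction

For a complex \*-algebra $A$, let $\Sigma^2A$ be the set of finite sums $\sum b_j^*b_j$. Suppose $A$ is a domain with a distinguished family of \*-representations. The noncommutative form of Hilbert's seventeenth problem is the following question.

> If $a=a^*$ is nonnegative in all these representations, is there $c\ne0$ with $c^*ac\in\Sigma^2A$?

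See Schmüdgen [S4, §4.1 and Examples 2, 3] and Savchuk–Schmüdgen [SaS, §§1, 11], where this is called a Positivstellensatz of type II. There are two principal cases.

* The enveloping algebra $U=U(\mathfrak g_{\mathbb C})$ of a real Lie algebra, with $X^*=-X$ for $X\in\mathfrak g$. The representations are the $d\pi$, for $\pi$ an irreducible unitary representation of the simply connected group $G$.
* The Weyl algebras, with the Schrödinger representation. The first Weyl algebra is $\mathcal W=\mathbb C[x][\partial]$, with $x^*=x$ and $\partial^*=-\partial$.

There is a companion question. An ideal $I$ is *real* if $\sum b_j^*b_j\in I$ implies that all $b_j\in I$. The *real Nullstellensatz holds for* $\mathfrak g$ if every real ideal of $U$ is an intersection of ideals $\ker d\pi$.

### Previous results

Schmüdgen obtained sums of squares with denominators for *strictly* positive elements with *positive definite* principal symbol, in Weyl algebras [S1] and in enveloping algebras [S2]. Variants are due to Cimprič [Ci] and Nahas [Na]. Further strict results for $\mathcal W$ and the $ax+b$ algebra are in [S3]. Counterexamples to type II were known for central simple algebras [KU, SaS].

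Schmitt and Schötz proved a non-strict Positivstellensatz for quantized $\mathbb{CP}^n$, at one fixed value of the central parameter at a time [SS1]. They recently proved the real Nullstellensatz for nilpotent Lie algebras, and note that little is known about the class of Lie algebras for which it holds [SS2].

### New results

Call a real semisimple Lie algebra *small* if it is $\mathfrak{sl}_2(\mathbb R)^m$ or $\mathfrak{su}(2)\oplus\mathfrak{sl}_2(\mathbb R)^m$ for some $m\ge0$.

**Theorem A.** *Let $\mathfrak g$ be real semisimple and not small. There are a hermitian central element $z\in U$, acting by a scalar $\ge1$ in every irreducible unitary representation of $G$, and a set $T\subset U$ such that*
$$1,\,-z\in T,\qquad T+T\subset T,\qquad TT\subset T,\qquad b^*Tb\subset T\ \ (b\in U),\qquad T\cap-T=\{0\}.$$
*In particular, $\sum_j c_j^*zc_j\notin\Sigma^2U$ unless all $c_j$ are zero.*

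Since $T$ is closed under products, Theorem A also excludes the weaker certificates of types III and IV in [SaS], which allow products of commuting sums of squares.

**Theorem B.** *The real Nullstellensatz holds for a real semisimple Lie algebra if and only if it is small.*

**Theorem C.** *Let $0\neq a=a^*\in\mathbb C(x)[\partial]$. Suppose that $\int\bar u\,au\,dx\ge0$ for all $u\in C_c^\infty(\mathbb R\setminus S)$, where $S$ is a finite set containing the real poles of $a$. Then $a$ has even order $2n$, and*
$$a=b_0^*b_0+\dots+b_n^*b_n\qquad\text{with } b_j\in\mathbb C(x)[\partial].$$

**Corollary D.** *If $a\in\mathcal W$ is nonnegative in the Schrödinger representation, then $faf\in\Sigma^2\mathcal W$ for some nonzero $f\in\mathbb R[x]$. The problem also has a positive answer for the enveloping algebra of the $ax+b$ algebra.*

Multiplication by $f$ has dense range in $L^2$, so this denominator also meets the additional kernel condition in Schmüdgen's first formulation [S4, §4.1]. We do not decide Hilbert's problem for the higher Weyl algebras or for the small semisimple algebras.

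### The idea

Theorems A and B grow out of the key idea of [SS1]: treat the central parameter as a free real variable, and average hermitian squares over the compact group to see which values they permit. In $\mathfrak{su}(2)$, the average of $(E^k)^*E^k$, for a root vector $E$, is a positive multiple of
$$(C-1^2)(C-2^2)\cdots(C-k^2),$$
where $C$ is the normalized Casimir element. So squares enforce integrality, but this square enforces it only up to level $k$.

In rank one, a parameter that goes to infinity must pass through integers. This gives the positive half of Theorem B. In higher rank it can go to infinity while avoiding the weight lattice, and we show that no sum of squares detects this. Theorem C is proved by a separate argument in §§7–8.

## 2. Notation

In §§2–6, $\mathfrak g$ is real semisimple of complex rank $l$. We identify $\mathfrak g_{\mathbb C}$ with its dual by the Killing form $\langle\,,\rangle$. Let $U_m$ be the usual filtration of $U$. The symbol of $u\in U_m$ is a homogeneous polynomial of degree $m$ on $\mathfrak g_{\mathbb C}$. On $i\mathfrak g$, the symbol of $u^*$ is its complex conjugate.

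Fix a Cartan decomposition $\mathfrak g=\mathfrak k\oplus\mathfrak p$ with involution $\theta$, and a Cartan subalgebra $\mathfrak t\subset\mathfrak k$. Its centralizer $\mathfrak h=\mathfrak t\oplus\mathfrak a$ is a Cartan subalgebra of $\mathfrak g$, and no root vanishes on $\mathfrak t$. The roots span the Euclidean space $\mathfrak h_{\mathbb R}=i\mathfrak t\oplus\mathfrak a$. Let $W$ be the complex Weyl group and $W^\theta$ the subgroup commuting with $\theta$. Fix positive roots for $\mathfrak k$, with half-sum $\rho_c$.

Choose homogeneous generators $p_1,\dots,p_l$ of the invariant polynomials, real on $i\mathfrak g$, of degrees $d_j$. The map $p=(p_j):\mathfrak h_{\mathbb C}\to\mathbb C^l$ is finite and open, and its fibres are the $W$-orbits.

By the Harish-Chandra isomorphism, the centre of $U$ is $Z=\mathbb C[z_1,\dots,z_l]$, where $z_j$ has symbol $p_j$ and acts by $p_j(\lambda)$ at infinitesimal character $\lambda$. The involution corresponds to $f(\lambda)\mapsto\overline{f(-\bar\lambda)}$, so $z_j^*=z_j$.

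Call $\lambda\in\mathfrak h_{\mathbb C}$ *unitary* if it is the infinitesimal character of an irreducible unitary representation of $G$. Put
$$\Upsilon=\{p(\lambda):\lambda\text{ unitary}\}\subset\mathbb R^l.$$
Finally, let $\mathfrak t'=\mathfrak t\cap[\mathfrak k,\mathfrak k]$, let $\Lambda$ be one half of the weight lattice of $[\mathfrak k,\mathfrak k]$, and define the closed set
$$\Pi=\{\lambda\in\mathfrak h_{\mathbb C}:(w\lambda)|_{\mathfrak t'}\in\Lambda\text{ for some }w\in W^\theta\}.$$

## 3. Integrality of large unitary parameters

The following lemma is close in spirit to Salamanca-Riba's theorem [SR]. We prove it directly because we need complex parameters and groups with infinite centre. Step 2 is Vogan's lowest $K$-type argument [Vo].

**Lemma 1.** *Let $\gamma\in i\mathfrak t$ be regular. If $\lambda_n$ is unitary, $s_n\to\infty$ and $\lambda_n/s_n\to\gamma$, then $\lambda_n\in\Pi$ for infinitely many $n$.*

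*Proof.* Let $V_n$ be the module of smooth $\mathfrak k$-finite vectors of a corresponding representation. It is an orthogonal sum of finite-dimensional $\mathfrak k$-types whose highest weights lie in a translate of a lattice [HC]. Choose a highest weight $\mu_n$ minimizing $r_n=|\mu_n+\rho_c|$, and a unit highest weight vector $v_n$ of that weight.

*Step 1: the direction of $\mu_n$ becomes regular.* Let $\Omega_{\mathfrak k}=-\sum X_a^2$ and $\Omega_{\mathfrak p}=-\sum Y_b^2$, for bases of $\mathfrak k$ and $\mathfrak p$ orthonormal with respect to $-\langle\cdot,\theta\cdot\rangle$. Both operators are nonnegative. The first acts on the $\mathfrak k$-type $\mu'$ by $|\mu'+\rho_c|^2-|\rho_c|^2$. The Casimir element $\Omega=\Omega_{\mathfrak k}-\Omega_{\mathfrak p}$ acts by $\langle\lambda_n,\lambda_n\rangle+O(1)$. Hence $s_n=O(r_n)$. Passing to a subsequence, assume
$$s_n/r_n\to\kappa,\qquad \mu_n/r_n\to\mu\in i\mathfrak t,\qquad|\mu|=1.$$

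For fixed $m$, the space $U_mv_n$ lies in a sum of $\mathfrak k$-types with highest weights $\mu_n+O(1)$. On that sum, $\Omega_{\mathfrak k}+\Omega_{\mathfrak p}=2\Omega_{\mathfrak k}-\Omega$ is $O(r_n^2)$. Induction on $m$ gives
$$\|uv_n\|=O(r_n^m)\qquad(u\in U_m).\tag{1}$$

For a polynomial $f=\sum f_m$, with $f_m$ homogeneous of degree $m$, put $f^{[n]}=\sum r_n^{-m}\operatorname{sym}(f_m)\in U$, where $\operatorname{sym}$ is symmetrization. Let
$$J=\{f:\|f^{[n]}v_n\|\to0\}.$$
By (1), $\|(gf)^{[n]}v_n-g^{[n]}f^{[n]}v_n\|\to0$. Moreover,
$$\|g^{[n]}f^{[n]}v_n\|^2\le\|f^{[n]}v_n\|\,\|g^{[n]*}g^{[n]}f^{[n]}v_n\|,$$
and the last factor is bounded. So $J$ is an ideal, and $1\notin J$. It is real, because
$$\sum_j\|f_j^{[n]}v_n\|^2=\Big\langle v_n,\Big(\sum_j|f_j|^2\Big)^{[n]}v_n\Big\rangle+o(1).$$
By the classical real Nullstellensatz, $J$ has a zero $\xi=\xi_{\mathfrak k}+\xi_{\mathfrak p}\in i\mathfrak k\oplus i\mathfrak p$.

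The vector $v_n$ is an eigenvector of $Z$, of $\mathfrak t$ and of $\Omega_{\mathfrak k}$. Therefore $p_j(\xi)=p_j(\kappa\gamma)$ for all $j$, the $i\mathfrak t$-component of $\xi$ is $\mu$, and $|\xi_{\mathfrak k}|=1$. In particular $\xi_{\mathfrak k}=\mu$.

Let $D$ be $\Omega_{\mathfrak k}$ minus its eigenvalue on $v_n$. By minimality, $D\ge0$ on $V_n$. For $Y\in\mathfrak g$, we have $D=O(r_n)$ on the $\mathfrak k$-types involved in $Yv_n$. Also, by (1),
$$2\langle Yv_n,DYv_n\rangle=\langle v_n,[Y,[Y,\Omega_{\mathfrak k}]]v_n\rangle=O(r_n^2).$$
Thus $\|[\Omega_{\mathfrak k},Y]v_n\|^2=\|DYv_n\|^2=O(r_n^3)$, and the quadratic symbol of $[\Omega_{\mathfrak k},Y]$ lies in $J$. Its value at $\xi$ is $2\langle Y,[\xi,\xi_{\mathfrak k}]\rangle$. Hence $[\xi_{\mathfrak k},\xi_{\mathfrak p}]=0$.

Now $\operatorname{ad}\xi_{\mathfrak k}$ and $\operatorname{ad}\xi_{\mathfrak p}$ are commuting semisimple operators with real and imaginary spectrum respectively. Their sum has the characteristic polynomial of $\operatorname{ad}(\kappa\gamma)$, whose roots are real. So $\xi_{\mathfrak p}=0$ and $\mu\in\kappa W\gamma$. Consequently $\kappa|\gamma|=1$ and $\mu$ is regular.

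*Step 2: integrality.* Let $\mathfrak n$ be the sum of the root spaces positive on $\mu$, and $\rho$ the half-sum of these roots. Then $\mathfrak n=\mathfrak n_c\oplus\mathfrak n_p$ with $\mathfrak n_p\subset\mathfrak p_{\mathbb C}$, where $\mathfrak n_c$ corresponds to the chosen positive roots of $\mathfrak k$. Let $\beta_1,\dots,\beta_N$ be the $\mathfrak t$-weights of $\mathfrak n_p$.

Take the Hochschild–Serre filtration for $\mathfrak n_c\subset\mathfrak n$, and refine it by a $(\mathfrak t+\mathfrak n_c)$-stable flag in $\bigwedge\mathfrak n_p^*$. This gives a finite $\mathfrak t$-equivariant spectral sequence from $H^\bullet(\mathfrak n_c,V_n)\otimes\bigwedge^\bullet\mathfrak n_p^*$ to $H^\bullet(\mathfrak n,V_n)$. By Kostant's theorem [K1], the weights of its first term are
$$w'(\mu'+\rho_c)-\rho_c-\sum_{j\in B}\beta_j,\qquad\text{in degree }\operatorname{length}(w')+|B|.$$
Here $\mu'$ is a $\mathfrak k$-type of $V_n$, $w'$ lies in the Weyl group of $\mathfrak k$, and $B\subset\{1,\dots,N\}$.

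Such a weight equals $\nu_n=\mu_n-\sum_{j=1}^N\beta_j$ exactly when
$$w'(\mu'+\rho_c)=\mu_n+\rho_c-\sum_{j\notin B}\beta_j.$$
If $B$ is a proper subset and $n$ is large, the right side is shorter than $r_n$, since $\langle\mu,\beta_j\rangle>0$. This contradicts minimality. So $B$ is the full set, $w'=1$ and $\mu'=\mu_n$. Thus $\nu_n$ occurs in degree $N$ and in no other degree, and it survives to $H^N(\mathfrak n,V_n)$.

By the Casselman–Osborne theorem [CO], this cohomology is a sum of generalized $\mathfrak h$-weight spaces with weights in $W\lambda_n-\rho$. Hence, along a subsequence and for a fixed $w\in W$,
$$(w\lambda_n)|_{\mathfrak t}=\nu_n+\rho|_{\mathfrak t}.$$
The right side restricts on $\mathfrak t'$ to an element of $\Lambda$.

It remains to see that $w\in W^\theta$. Dividing by $r_n$ shows that the unit vector $\kappa w\gamma$ has $i\mathfrak t$-component $\mu$, also a unit vector. So $w\gamma\in i\mathfrak t$. Then $\theta w\theta\gamma=w\gamma$, and regularity gives $\theta w\theta=w$. ∎

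## 4. A curve that avoids the unitary dual

An element of $\mathfrak g_{\mathbb C}$ is *regular* if its centralizer has dimension $l$. It need not be semisimple.

**Lemma 2.** *Suppose $\mathfrak g$ is not small. There are a regular $\xi\in i\mathfrak g$, a tuple $y(t)\in\mathbb R(t)^l$, and real polynomials $F,q$ on $\mathbb R^l$ such that:*

1. *$y_j(t)/t^{2d_j}\to p_j(\xi)$ as $t\to\infty$, and either $y$ is constant or $|y(t)|\to\infty$;*
2. *$F(y(t))=0$ and $q(y(t))\ne0$ in $\mathbb R(t)$;*
3. *$q^2\le F$ on $\Upsilon$.*

*Proof.* **Case $\dim\mathfrak t'\ge2$.** Since $\theta$ permutes the roots, there is a regular $\gamma\in i\mathfrak t$ in their rational span. For $w\in W^\theta$ we have $(w\gamma)|_{\mathfrak t'}\in\mathbb Q\Lambda$. So some nonzero linear form $\ell_w$, integer-valued on $\Lambda$, kills this vector.

The linear form $\lambda\mapsto\ell_w((w\lambda)|_{\mathfrak t'})$ kills $\gamma$ and is nonzero on $i\mathfrak t$. Choose $\gamma_1\in i\mathfrak t$ at which none of these finitely many forms takes an integer value. Then $\mathbb R\gamma+\gamma_1$ has distance more than $2\delta$ from $\Pi$, for some $\delta>0$. By Lemma 1, if $s_0$ is large, no unitary parameter lies within $2\delta$ of the half-line $\{s\gamma+\gamma_1:s\ge s_0\}$.

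We replace the half-line by an algebraic curve. Choose $\gamma_2\in i\mathfrak t$ independent of $\gamma$, and put
$$\lambda(t)=(s_0+t^2)\gamma+\gamma_1+\frac{t}{s_0+t^2}\,\gamma_2,\qquad y(t)=p(\lambda(t)),\qquad\xi=\gamma.$$
Property 1 holds. For large $s_0$, the set $\lambda(\mathbb R)$ lies in the open Weyl chamber of $\gamma$ and within $\delta$ of the half-line. Therefore
$$\Theta=\mathbb R^l\cap p\big(\{\lambda':\operatorname{dist}(\lambda',\lambda(\mathbb R))<\delta\}\big)$$
is an open semialgebraic set containing $y(\mathbb R)$ and disjoint from $\Upsilon$.

For complex $t$, the map $\lambda$ parametrizes bijectively the irreducible curve
$$\mathcal C=\{s\gamma+\gamma_1+\eta\gamma_2:s^2\eta^2=s-s_0\},$$
with inverse $t=s\eta$. Thus $\mathcal C\cap\mathfrak h_{\mathbb R}=\lambda(\mathbb R)$, which lies in one chamber. It follows that $w\mathcal C\ne\mathcal C$ for $w\ne1$, so $w\mathcal C\cap\mathcal C$ is finite.

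If $y(t)$ is real, then $y(t)=y(\bar t)$, so $\lambda(\bar t)\in W\lambda(t)$. Hence $t$ is real, with finitely many exceptions. The real algebraic set $p(\mathcal C)\cap\mathbb R^l$ therefore consists of $y(\mathbb R)$ and finitely many other points.

Write this set as $\{F_0=0\}$ with a polynomial $F_0\ge0$. Choose a real polynomial $q_0$ vanishing at the extra points but not at $y(0)$. On the closed semialgebraic set $\mathbb R^l\setminus\Theta$, the equation $F_0=0$ implies $q_0=0$. The Łojasiewicz inequality [BCR, §2.6] gives $N$ and $M$ with
$$q_0^{2N}\le M(1+|y|^2)^MF_0\qquad\text{on }\mathbb R^l\setminus\Theta.$$
Take $q=q_0^N$ and let $F$ be the right side.

**Case $\dim\mathfrak t'\le1$.** The only real simple Lie algebra with $\mathfrak t'=0$ is $\mathfrak{sl}_2(\mathbb R)$. Those with $\dim\mathfrak t'=1$ are
$$\mathfrak{su}(2),\quad\mathfrak{sl}_2(\mathbb C),\quad\mathfrak{sl}_3(\mathbb R),\quad\mathfrak{su}(2,1),\quad\mathfrak{sp}_4(\mathbb R).$$
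So $\mathfrak g$ is the sum of one of the last four and copies of $\mathfrak{sl}_2(\mathbb R)$. Each summand contains a nilpotent matrix with a single Jordan block. Hence there is a regular nilpotent $\xi\in i\mathfrak g$, and all $p_j(\xi)$ vanish.

Since $\mathfrak t'\ne0$, the set $\Pi\cap i\mathfrak t$ is nowhere dense in $i\mathfrak t$. Fix a regular $\gamma\in i\mathfrak t$, and choose $\lambda_n'\in i\mathfrak t\setminus\Pi$ within distance $1$ of $n\gamma$.

Suppose every $p(\lambda_n')$ lay in $\overline\Upsilon$. Since $p$ is open, there would be unitary $\lambda_n\notin\Pi$ within distance $2$ of $n\gamma$, contrary to Lemma 1. So there is a point $y^0\in\mathbb R^l\setminus\overline\Upsilon$. Take $y(t)=y^0$, $q=1$, and $F=M|y-y^0|^2$ with $M$ large. ∎

## 5. Proof of Theorem A

We order $U$ by leading terms along the curve. Orderings defined by leading terms are a standard device; see for example [Ma].

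**Lemma 3.** *Let $\xi\in i\mathfrak g$ be regular, and let $y(t)\in\mathbb R(t)^l$ satisfy $y_j(t)/t^{2d_j}\to p_j(\xi)$. There are a real ideal $I\subset U$ and a set $T\ni1$, closed under sums, products and $u\mapsto b^*ub$, with $T\cap-T=\{0\}$, such that for every real polynomial $f$:*

* *$f(z_1,\dots,z_l)\in I$ if and only if $f(y(t))=0$ in $\mathbb R(t)$;*
* *$f(z_1,\dots,z_l)\in T$ if $f(y(t))>0$ for all large $t$.*

*Proof.* By Kostant [K2], there is a homogeneous basis $(h_\alpha)$ of $\mathbb C[\mathfrak g_{\mathbb C}]$ over $\mathbb C[p_1,\dots,p_l]$ whose restriction to any regular complex adjoint orbit is linearly independent over $\mathbb C$. The real orbit $\mathcal O=\operatorname{Ad}(G)\xi$ is connected and Zariski dense in the complex orbit. So the functions $h_\alpha|_{\mathcal O}$ are linearly independent. Choose $u_\alpha\in U$ with symbol $h_\alpha$.

Let $\widetilde U=U\otimes\mathbb C(t)$, with $t^*=t$. Filter it by giving $f(t)u$ the degree $\deg u+\frac12\deg f$, where $\deg f$ is the order of growth of $f$ at infinity. The associated graded algebra is $\mathbb C[\mathfrak g_{\mathbb C}][t^{\pm1}]$.

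The elements $e_j=z_j-y_j(t)$ are central and hermitian, with symbols $p_j-p_j(\xi)t^{2d_j}$. The products $u_\alpha e^n$, for $n\in\mathbb N_0^l$, form a $\mathbb C(t)$-basis of $\widetilde U$. Their symbols form a $\mathbb C[t^{\pm1}]$-basis of the graded algebra. Hence the degree of a linear combination of them is the largest degree of a term.

For $u\in\widetilde U$ of degree at most $m$, let $\sigma_m(u)$ be its degree-$m$ symbol, evaluated at $t=1$ and restricted to $\mathcal O$. Terms with $n\ne0$ contribute nothing to $\sigma_m(u)$. Also $\sigma_m(u)\neq0$ exactly when the part of $u$ with $n=0$ has degree $m$.

Put $A=\widetilde U/(e_1,\dots,e_l)$. It has basis $(u_\alpha)$. By the last paragraph, each nonzero $a\in A$ has a well-defined degree $m$ and a nonzero symbol $\sigma(a)$. They can be computed from any representative $u$ of degree at most $m$ with $\sigma_m(u)\ne0$. Real analytic functions on $\mathcal O$ form a domain, so $A$ is a domain, degrees add, and
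$$\sigma(ab)=\sigma(a)\sigma(b),\qquad\sigma(a^*)=\overline{\sigma(a)}.\tag{2}$$

A nonempty sum of elements with nonnegative symbols is nonzero and has nonnegative symbol, because its terms of top degree cannot cancel. In particular, a sum of nonzero hermitian squares in $A$ is nonzero. So $I=\ker(U\to A)$ is real.

For $0\ne u\in U$, write $u=\sum_n a_ne^n$ with $a_n$ in the $\mathbb C(t)$-span of the $u_\alpha$. Let $n$ be lexicographically least with $a_n\ne0$, and define $\sigma(u)=\sigma(a_n)$. Multiples of the $e_j$ only raise the exponent $n$, and $A$ is a domain. So (2) holds on $U$. The statement about sums also persists: first keep the summands with least $n$, then those of top degree.

Thus $T=\{0\}\cup\{u\ne0:\sigma(u)\ge0\text{ on }\mathcal O\}$ has the required closure properties, and $T\cap-T=\{0\}$. Finally, $f(z_1,\dots,z_l)$ maps to $f(y(t))$ in $A$. If this is nonzero, its symbol is its leading coefficient. ∎

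*Proof of Theorem A.* Apply Lemma 3 to the data of Lemma 2, and put
$$z=1+M\Big(1+\sum_jz_j^2\Big)^M\,(F-q^2)(z_1,\dots,z_l).$$
By property 3, $z$ acts by a scalar $\ge1$ in every irreducible unitary representation. Its value on the curve is $1-M(1+|y(t)|^2)^Mq(y(t))^2$. If the integer $M$ is large, this is negative for all large $t$. So $-z\in T$.

Since $U$ is a domain, $\sum c_j^*zc_j$ is a nonzero element of $-T$ unless all $c_j$ vanish. On the other hand, $\Sigma^2U\subset T$. ∎

*Proof of Theorem B when $\mathfrak g$ is not small.* The real ideal $I$ contains $F(z_1,\dots,z_l)$ but not $q(z_1,\dots,z_l)$. By property 3, every $d\pi$ that kills the first element kills the second. So $I$ is not an intersection of kernels. ∎

**Example.** For $\mathfrak{so}(4)=\mathfrak{su}(2)\oplus\mathfrak{su}(2)$, let $C_j$ be the central element acting by $n_j^2$ on $\mathbb C^{n_1}\otimes\mathbb C^{n_2}$. The element
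$$(C_1-C_2)^2\big((C_1-C_2)^2-2(C_1+C_2)+1\big)$$
acts by $(n_1^2-n_2^2)^2((n_1-n_2)^2-1)((n_1+n_2)^2-1)\ge0$. It is negative along $n_1=t^2+\frac12$, $n_2=t^2$ for large $t$. By Lemma 3, no denominator makes it a sum of squares.

## 6. The real Nullstellensatz for small algebras

Let $\mathfrak g=\bigoplus\mathfrak g_i$ be small. The compact summand, if there is one, is $\mathfrak g_0$. Normalize the Casimir element $C_i$ to act by $n^2$ in the $n$-dimensional irreducible module. Choose a nonzero nilpotent $E_i\in(\mathfrak g_i)_{\mathbb C}$, with $E_i\in\mathfrak g_i$ when $\mathfrak g_i$ is noncompact.

The highest weight vectors for the adjoint action on $U$ are the elements $fE^k=f\prod E_i^{k_i}$ with $f\in Z$. This action is completely reducible, so inclusions between ideals can be tested on these elements.

For the compact summand we use the averaging argument of [SS1, §5]:
$$\int_{SU(2)}\operatorname{Ad}(g)\big((E_0^k)^*E_0^k\big)\,dg=c_kQ_k,\qquad Q_k=\prod_{j=1}^k(C_0-j^2),\quad c_k>0.\tag{3}$$
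Indeed, the left side is a polynomial in $C_0$ of degree at most $k$. In the $n$-dimensional representation it is the normalized trace of $(E_0^k)^*E_0^k$, which is zero for $n\le k$ and positive for $n>k$.

The convex hull of a compact set in a finite-dimensional space is compact. So $Q_k$ is a finite positive combination of hermitian squares of conjugates of $E_0^k$. In particular, a real ideal contains $Q_k$ if and only if it contains $E_0^k$.

Every real ideal of a Noetherian \*-algebra is a finite intersection of real prime ideals [SS2]. So it suffices to treat a real prime ideal $P$. By the classical real Nullstellensatz, $P\cap Z$ is the ideal of an irreducible real algebraic set $V$, with coordinates $C_i$.

Let $n_i\in\{1,2,\dots,\infty\}$ be the nilpotency index of $E_i$ modulo $P$. The ideal generated by $fE^k$ is the product of the ideals generated by $f$ and by the $E_i^{k_i}$. Hence
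$$fE^k\in P\iff f|_V=0\ \text{ or }\ k_i\ge n_i\text{ for some }i.\tag{4}$$

Fix $fE^k\notin P$. We shall find a point of $V_f=V\setminus\{f=0\}$ and irreducible unitary representations $\pi_i$ with those Casimir values, such that the nilpotency index of $d\pi_i(E_i)$ is greater than $k_i$ and at most $n_i$. By (4), $\bigotimes\pi_i$ then kills $P$ but not $fE^k$. This will prove the theorem.

*The point and the compact summand.* If there is no compact summand, take any point of $V_f$.

If $n_0<\infty$, then $Q_{n_0}\in P$ and $Q_{n_0-1}\notin P$, so $C_0=n_0^2$ on $V$. Take any point of $V_f$ and the representation of dimension $n_0$.

Suppose $n_0=\infty$. We claim that $C_0$ is unbounded above on $V_f$. Otherwise $|f|^2(N^2-C_0)\ge0$ on $V$ for some integer $N\geq1$. By Artin's theorem for $V$ [BCR, §6.1], there are hermitian $g,g_j\in Z$ with $g\notin P$ and $g^2(N^2-C_0)\equiv\sum g_j^2$ modulo $P$. Then
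$$g^2Q_N+\Big(\sum_j g_j^2\Big)Q_{N-1}\in P.$$
By (3) and the reality of $P$, this gives $gE_0^N\in P$, contrary to (4). The claim follows.

The semialgebraic set $C_0(V_f)$ therefore contains a half-line. Choose a point of $V_f$ with $C_0=n^2$ for an integer $n>k_0$, and take the representation of dimension $n$.

*The noncompact summands.* Here $E_i^*=-E_i$, so its nilpotency index modulo any real ideal is $1$ or $\infty$. If $n_i=1$, then $\mathfrak g_i\subset P$ and $C_i=1$ on $V$, and we take the trivial representation.

If $n_i=\infty$, take a nontrivial irreducible unitary representation of $\widetilde{SL}_2(\mathbb R)$ with the prescribed real value of $C_i$. One exists: a spherical principal series if $C_i\le0$, and the representation of lowest weight $1+\sqrt{C_i}$ if $C_i>0$ [Pu]. Its kernel is real and does not contain $E_i$, so $E_i$ has index $\infty$.

This completes the proof of Theorem B. ∎

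## 7. Positive differential operators: local factorization

The remaining sections are independent of §§2–6. In this section $s$ is a local real coordinate, $\partial=d/ds$, and $R=\mathbb C((s))[\partial]$.

**Proposition 4.** *Let $a\neq0$ be a hermitian differential operator with coefficients meromorphic at $0$. Suppose it is nonnegative on test functions supported in a punctured real neighbourhood of $0$. Then its order is even, say $2n$, and for all large $M$ there is $b\in R$ of order $n$ with*
$$a=b^*b+\sum_{j=0}^n(\partial^j)^*s^{2M}\partial^j.$$

### Initial polynomials

Choose a side $y=\pm s$. Let $\mathbb P$ be the field of formal Puiseux series in $y$, with the involution that conjugates coefficients. Put $H=-i(s\partial+\frac12)$. Then $H^*=H$ and $Hy^r=y^r(H-ir)$.

Every nonzero $c\in\mathbb P[\partial]$ has a unique expansion
$$c=\sum_ry^{r/2}c_r(H)y^{r/2}=\sum_r y^rc_r(H-ir/2)$$
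with polynomials $c_r$. Let $v(c)$ be the least $r$ with $c_r\ne0$, and put $\operatorname{in}(c)=c_{v(c)}$. Taking adjoints conjugates the coefficients of $\operatorname{in}(c)$. Also $v(cd)=v(c)+v(d)$, and
$$\operatorname{in}(cd)(X)=\operatorname{in}(c)\big(X-\tfrac i2v(d)\big)\,\operatorname{in}(d)\big(X+\tfrac i2v(c)\big).\tag{5}$$
Hence, for real $X$,
$$\operatorname{in}(b^*cb)(X)=\operatorname{in}(c)(X)\,\big|\operatorname{in}(b)\big(X+\tfrac i2v(cb)\big)\big|^2.\tag{6}$$

A *phase* is a finite sum $\phi=\sum_{r<0}\phi_ry^r\in\mathbb P$, possibly zero. Let $c\mapsto c^\phi$ be the automorphism that fixes $\mathbb P$ and sends $H$ to $H+\phi$. Define
$$m_\phi(c)=\deg\operatorname{in}(c^\phi).$$
This is additive on products, and $m_\phi(c^*)=m_{\bar\phi}(c)$. For $\psi\in\mathbb P$, the number $m_\phi(H-\psi)$ is $1$ if $\phi$ is the polar part of $\psi$, and $0$ otherwise.

By the classical formal theory [PS, Ch. 3], every nonzero operator over $\mathbb P$ factors as $g\prod_j(H-\psi_j)$ with $g,\psi_j\in\mathbb P$. Consequently
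$$\sum_\phi m_\phi(c)=\operatorname{ord}c.\tag{7}$$

Call a nonzero hermitian $a\in R$ *formally positive* if $\operatorname{in}(a^\phi)\ge0$ on $\mathbb R$, for both sides and all real phases $\phi$.

**Lemma 5.** *A formally positive $a\in R$ equals $b^*b$ for some $b\in R$.*

*Proof.* If $a$ has order zero, it is a real Laurent series with even valuation and positive leading coefficient, hence a square. If $a$ has positive order, it suffices to find a factorization $a=b^*a_1b$ in $R$ with $\operatorname{ord}b>0$. Indeed, $a_1$ is then formally positive by (6), and induction applies.

*Choice of phase.* By (7), there is $\phi$ with $m_\phi(a)>0$. Let $m$ be the least common denominator of its exponents, with $m=1$ if $\phi=0$. Put $L=\mathbb C((y^{1/m}))$ and $R_L=L[\partial]$. Then $\phi$ has $m$ distinct Galois conjugates over $\mathbb C((s))$.

Suppose $\bar\phi$ is one of them. Then $\phi$ is fixed by an antilinear automorphism $y^{1/m}\mapsto\omega^2y^{1/m}$, with $\omega^{2m}=1$. This automorphism also fixes $\omega y^{1/m}$, an $m$-th root of $\pm y$. In that variable $\phi$ has real coefficients. After changing the root and possibly the side, we are in one of two cases:

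1. $\bar\phi$ is not a Galois conjugate of $\phi$;
2. $\phi$ is real.

*A first-order factor.* Put $r=v(a^\phi)$ and $f=\operatorname{in}(a^\phi)$. Let $\eta$ be a root of $f$ with least imaginary part, and let $\zeta=\eta+ir/2$. Since $f(\eta-ij/m)\ne0$ for $j\geq1$, the Frobenius recursion gives a formal solution of $a^\phi u=0$ of the form
$$u=y^{i\zeta-1/2}\Big(1+\sum_{j\ge1}u_jy^{j/m}\Big).$$
Therefore $a\in R_L\ell$, where $\ell^\phi=H-\zeta-\psi$ for some $\psi\in y^{1/m}\mathbb C[[y^{1/m}]]$.

We shall use a cancellation rule for $c,d\in R_L$ with $c\neq0$:
$$m_\phi(c)=0\ \text{ and }\ cd\in R_L\ell\quad\Longrightarrow\quad d\in R_L\ell.\tag{8}$$
To prove it, let $g\in L$ be the remainder of $d$ on right division by $\ell$. If $g\ne0$, then $m_\phi(cg)=0$. This contradicts $cg\in R_L\ell$, since $m_\phi(\ell)=1$.

*Descent to $R$.* Write $R\cap R_L\ell=Rb$. The quotient $R/Rb$ embeds in $R_L/R_L\ell$, which has dimension $m$ over $\mathbb C((s))$. So $\operatorname{ord}b\le m$. By Galois invariance, $m_{\phi'}(b)\ge1$ for each conjugate $\phi'$ of $\phi$. By (7), these multiplicities equal $1$ and all others vanish.

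Since $a\in Rb$ is hermitian, $a=b^*d$ with $d\in R$. It remains to prove that $d\in R_L\ell$, for then $d=a_1b$ with $a_1\in R$.

In case 1, $m_\phi(b^*)=m_{\bar\phi}(b)=0$, so (8) applies.

In case 2, we first show that $a\in\ell^*R_L\ell$. Since $a\in\ell^*R_L$, we can write
$$a=\ell^*(a_2\ell+g),\qquad a_2\in R_L,\ g\in L.$$
The operator $\ell^\phi$ is monic in $H$ with coefficients in $\mathbb C[[y^{1/m}]]$. Division by it does not lower valuations, so $v(a_2^\phi)\ge r$ and $v(g)\ge r$.

Suppose $g\ne0$. Then $\ell^*g\in R_L\ell$, so $\ell^*g=g\ell$ by comparison of the coefficients of $H$. Twisting by $\phi$ and using (5) gives
$$v(g)=2\operatorname{Im}\zeta=r+2\operatorname{Im}\eta.$$
The polynomial $f$ is real, so $\operatorname{Im}\eta\le0$. Hence $\eta$ is real and $v(g)=r$. The terms of valuation $r$ in the twist of $a=\ell^*a_2\ell+g\ell$ now give
$$f(X)=h(X)(X-\eta)^2+g_0(X-\eta),$$
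with a polynomial $h$ and a constant $g_0\ne0$. Thus $f$ has a simple real root, contrary to formal positivity. So $g=0$.

Finally, write $b=b_1\ell$. Then $m_\phi(b_1^*)=m_\phi(b_1)=0$ and $b_1^*d=a_2\ell$. By (8), $d\in R_L\ell$. ∎

*Proof of Proposition 4.* Let $\phi$ be a real phase, and choose a real $\Phi$ with $y\,d\Phi/dy=\phi$. Then $a^\phi=e^{-i\Phi}ae^{i\Phi}$ is nonnegative for small $y>0$.

Test this operator on $\varepsilon^{-1/2}u(y/\varepsilon)$, with $u\in C_c^\infty(0,\infty)$. Divide by $\varepsilon^{v(a^\phi)}$ and let $\varepsilon\to0$. This shows that $\operatorname{in}(a^\phi)(H)\ge0$ on $C_c^\infty(0,\infty)$. The unitary change of variable $\log y$ turns $H$ into $-i\,d/d(\log y)$. By the Fourier transform, $\operatorname{in}(a^\phi)\ge0$ on $\mathbb R$. So $a$ is formally positive, and by Lemma 5 its order is even, say $2n$.

For any phase $\phi$, put $\nu=\min(0,v(\phi))$. For $\psi\in\mathbb P$,
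$$v\big((H-\psi)^\phi\big)=\min(0,v(\phi-\psi))\le\nu-\min(0,v(\psi)).$$
Factoring $a$ gives $v(a^\phi)\le C+2n\nu$, with $C$ independent of $\phi$. On the other hand, $e=\sum_{j=0}^n(\partial^j)^*s^{2M}\partial^j$ satisfies
$$v(e^\phi)\ge2M-2n+2n\nu.$$
So for large $M$, the operators $a-e$ and $a$ have the same initial polynomials, for all phases and on both sides. Thus $a-e$ is formally positive, and it has order $2n$ by (7). Apply Lemma 5 to it. ∎

## 8. Proof of Theorem C

The case of order zero is the fact that a nonnegative rational function on $\mathbb R$ equals $|g|^2$ for some $g\in\mathbb C(x)$. Assume that $a$ has positive order.

To treat infinity like any other point, put $x=\tan\tau$. The unitary map $u\mapsto u(\tan\tau)/\cos\tau$ turns $(1+x^2)\partial_x+x$ into $d/d\tau$. It identifies our \*-algebra with $K[\partial]$, where now $\partial=d/d\tau$ and $K=\mathbb C(e^{2i\tau})$. We regard $K$ as a field of functions on the circle $\mathbb T=\mathbb R/\pi\mathbb Z$. Proposition 4 applies at each $\tau_0\in\mathbb T$, with $s=\tau-\tau_0$. In particular, $a$ has order $2n$.

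### Step 1: a matrix inequality

For a matrix $\Gamma$ with indices $0,\dots,n$, put $[\Gamma]=\sum(\partial^i)^*\Gamma_{ij}\partial^j$. Removing leading terms successively and then taking the hermitian part gives a hermitian $\Gamma$ over $K$ with $[\Gamma]=a$.

For a matrix $P$ with indices $0,\dots,n-1$, define
$$(\nabla P)_{ij}=P_{ij}'+P_{i-1,j}+P_{i,j-1}\qquad(0\le i,j\le n),$$
where entries out of range are zero. This is the matrix of the form $\big(\sum\overline{u^{(i)}}P_{ij}u^{(j)}\big)'$. Hence $[\nabla P]=0$.

Conversely, over $K$ or $\mathbb C((s))$, a hermitian $B$ with $[B]=0$ equals $\nabla P$ for some hermitian $P$. To see this, consider the highest nonzero antidiagonal $i+j=d$ of $B$. The coefficient of $\partial^d$ in $[B]$ gives $\sum_{i+j=d}(-1)^iB_{ij}=0$. This is exactly the condition for solving $B_{ij}=P_{i-1,j}+P_{i,j-1}$ on that antidiagonal. Subtract $\nabla P$, repeat, and take the hermitian part at the end.

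It suffices to find a hermitian $P$ over $K$ such that
$$\Gamma+\nabla P>0\tag{9}$$
outside a finite subset of $\mathbb T$. Indeed, Gaussian elimination and the order-zero case then give $\Gamma+\nabla P=B^*B$ with a square matrix $B$ over $K$. So $a=\sum_{j=0}^nb_j^*b_j$ with $b_j=\sum_iB_{ji}\partial^i$.

Up to sign, $P$ is a storage function in the sense of Willems [Wi].

### Step 2: local solutions

At each $\tau_0$, Proposition 4 and Step 1 give a hermitian matrix $P$ and a row $\beta$, both over $\mathbb C((s))$, with
$$\Gamma+\nabla P=s^{2M}I+\beta^*\beta.$$
Truncate $P$ and $\beta$ at a sufficiently high order. The identity then holds between meromorphic germs, up to an error $O(s^{2M+1})$. So (9) has a meromorphic solution on a punctured neighbourhood of $\tau_0$.

By compactness, $\mathbb T$ can be divided into finitely many closed arcs with the following properties. On a neighbourhood of each arc, some meromorphic $P$ satisfies (9) with at most one exceptional point. No endpoint is exceptional or a pole of $\Gamma$. At the endpoints $\Gamma_{nn}>0$, because $(\nabla P)_{nn}=0$.

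### Step 3: gluing

*Upward jumps can be smoothed.* Suppose $P_-$ and $P_+$ both solve (9) on an interval, and $P_+\ge P_-$ there. Let $\chi$ increase smoothly from $0$ to $1$, and put $P=(1-\chi)P_-+\chi P_+$. Then
$$\Gamma+\nabla P=(1-\chi)(\Gamma+\nabla P_-)+\chi(\Gamma+\nabla P_+)+\chi'\begin{pmatrix}P_+-P_-&0\\0&0\end{pmatrix}>0.$$

*A pole makes both jumps upward.* This is a matrix form of Hardy's inequality. Let $s$ be the coordinate at an endpoint. Put $w_j=s^{j-n}u^{(j)}$ for $0\le j\le n$, and $w=(w_0,\dots,w_{n-1})^{\mathsf T}$. Then $sw_j'=(j-n)w_j+w_{j+1}$ for $j<n$. In matrix form,
$$sw'=(A-\tfrac12)w+w_n\mathbf e,$$
where $\mathbf e$ is the last basis vector and $A$ is triangular with negative diagonal entries $j-n+\frac12$.

The matrix $q=\int_0^\infty e^{tA^*}e^{tA}\,dt$ is positive definite and satisfies $qA+A^*q=-I$. Define
$$Q_{ij}=-\varepsilon\,q_{ij}\,s^{i+j+1-2n}.$$
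The form of $Q$ is $-\varepsilon s\,w^*qw$. Differentiating, we find that the form of $\Gamma+\nabla Q$ is
$$\Gamma_{nn}(0)|w_n|^2+\varepsilon|w|^2-2\varepsilon\operatorname{Re}(w^*q\,\mathbf e\,w_n)+O(s)\big(|w|^2+|w_n|^2\big).$$
For a small fixed $\varepsilon>0$, this is positive definite for all small $s\ne0$. So $Q$ solves (9) near the endpoint.

Moreover, $Q=-\varepsilon s^{-1}\Delta q\Delta$ with $\Delta=\operatorname{diag}(s^{j+1-n})$. Hence all eigenvalues of $Q$ tend to $+\infty$ as $s\to0^-$, and to $-\infty$ as $s\to0^+$.

Replace the two adjacent local solutions by $Q$ on a sufficiently short interval $|s|<s_1$. Read from left to right, the jumps at $-s_1$ and $s_1$ are both positive definite. They can therefore be smoothed.

Doing this at every endpoint gives a finite set $S'\subset\mathbb T$ and a smooth solution $P$ of (9) on $\mathbb T\setminus S'$ that is meromorphic near each point of $S'$.

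### Step 4: rational approximation

Let $\omega=\prod_{\tau_0\in S'}\sin^2(\tau-\tau_0)\in K$. The matrix $(\Gamma+\nabla P)^{-1}$ is continuous off $S'$ and meromorphic near $S'$. Hence
$$\Gamma+\nabla P\ge c\,\omega^NI$$
for some $c>0$ and some $N$.

By rational interpolation, choose a hermitian $P_0$ over $K$ such that $P-P_0$ vanishes to order at least $2N+2$ at each point of $S'$. Then $\Phi=(P-P_0)/\omega^{N+1}$ is smooth on $\mathbb T$. For any hermitian matrix $\Psi$ of trigonometric polynomials, we have the pointwise bound
$$\big\|\nabla\big(\omega^{N+1}(\Psi-\Phi)\big)\big\|\le C\,\omega^N\|\Psi-\Phi\|_{C^1},$$
with $C$ independent of $\Psi$.

By Fejér's theorem we can choose $\Psi$ with $C\|\Psi-\Phi\|_{C^1}<c$. Then $P_0+\omega^{N+1}\Psi$ has entries in $K$ and satisfies (9) off $S'$. This proves Theorem C. ∎

*Proof of Corollary D.* Return to the variable $x$, and write $a=\sum b_j^*b_j$ by Theorem C. Let $f$ be a high power of a real common denominator of the coefficients of the $b_j$. By the Leibniz rule $b_jf\in\mathcal W$, and $faf=\sum(b_jf)^*(b_jf)$.

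The enveloping algebra of the $ax+b$ algebra is the \*-subalgebra $\mathbb C[x][x\partial]$, generated by $x\partial+\frac12$ and $ix$. Positivity in its irreducible representations on $L^2(\mathbb R_\pm)$ gives the hypothesis of Theorem C with $S=\{0\}$. Write the $b_j$ as polynomials in $x\partial$ and clear denominators in the same way. ∎
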